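\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}
\newtheorem{ex}[de]{Example}

\title{Primitive length spectra of arbitrary $F_N$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe when two minimal actions of a free group on $\mathbb R$-trees, with no assumption on stabilizers, give the same translation length to every primitive element. Either their length functions coincide, or both come from a canonical common tree by folding turns that no simple axis crosses. We list these folds explicitly when arc stabilizers lie in proper free factors. This extends Horbez's theorem on very small trees. The list ceases to be complete as soon as arbitrary arc stabilizers of rank two are allowed.
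\end{abstract}

\section*{Introduction}

Let $N\ge 2$. By an \emph{$F_N$-tree} we mean an $\mathbb R$-tree, not reduced to a point, with a minimal isometric action of the free group $F_N$. Culler and Morgan \cite{CM87} proved that such a tree, if it has no fixed end, is determined by its translation lengths $\|g\|_T$. The \emph{primitive spectrum} of $T$ is the restriction of $\|\cdot\|_T$ to the elements that are part of a basis. Trees with the same primitive spectrum are \emph{primitive-equivalent}. An element or a subgroup of $F_N$ is \emph{simple} if it lies in a proper free factor.

Carette, Francaviglia, Kapovich and Martino \cite{CFKM12} showed that the primitive spectrum separates the points of outer space, and recorded an example of Tao showing that this fails in the boundary when $N=2$. Horbez \cite{Hor16a} then classified primitive-equivalence on the whole closure of outer space, that is, among very small trees, and used the result to describe the horoboundary of the Lipschitz metric \cite{Hor16b}. The only ambiguity comes from folding a nonseparating edge with trivial stabilizer over some of its translates. His proof rests on the structure theory of very small trees.

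We remove the very small hypothesis. Call a turn in an $F_N$-tree \emph{blocked} if it is not crossed by the axis of any simple element.

\begin{theo}\label{main}
Let $T$ and $T'$ be $F_N$-trees. If $N\ge3$, assume that $T$ has no fixed end. Then the three conditions below are equivalent.
\begin{itemize}
\item The trees $T$ and $T'$ are primitive-equivalent.
\item Every simple element has the same translation length in $T$ and in $T'$.
\item There are an $F_N$-tree $\widehat T$ and morphisms $\widehat T\to T$ and $\widehat T\to T'$ that only fold blocked turns.
\end{itemize}
The tree $\widehat T$ can be chosen to depend only on the primitive spectrum.
\end{theo}

In particular, every primitive-equivalence class has a largest length function. The excluded case is rigid: if $N\ge3$ and $T$ has a fixed end, then all trees primitive-equivalent to $T$ have the same length function (Corollary \ref{fixed-end}).

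We next identify the folds. Take the Bass--Serre tree of a splitting $F_N=A\ast$, an edge $e$ at the vertex fixed by $A$, and identify $e$ with its translates under a subgroup $H\le A$. For $a\in A$, the turn $\{e,ae\}$ is \emph{special} if the double coset $HaH$ meets no proper free factor of $A$. Definition \ref{def-special} gives the corresponding notion in an $\mathbb R$-tree. A morphism that only folds special turns is a \emph{special pull}. Horbez's folds are of this kind, with $H$ trivial.

\begin{theo}\label{explicit}
Let $T$ and $T'$ be $F_N$-trees. Assume either that all arc stabilizers in $T$ and $T'$ are simple, or that $T$ contains an arc disjoint from all its nontrivial translates. Then $T$ and $T'$ are primitive-equivalent if and only if they are special pulls of a common tree.
\end{theo}

The first hypothesis holds for all small trees (Remark \ref{small}). It also allows nonabelian and infinitely generated arc stabilizers, with no stability condition. Under the second hypothesis nothing is assumed about $T'$. The first case comes from a statement that holds for all trees.

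\begin{theo}\label{local}
Let $\widehat T$ be the canonical tree of Theorem \ref{main}, and let $f:\widehat T\to T$ be a morphism that only folds blocked turns. Suppose that $f$ folds a turn onto an arc all of whose subarcs have simple stabilizers. Then this turn is special.
\end{theo}

It would be natural to hope that Theorem \ref{explicit} needs no hypothesis. This is false in every rank.

\begin{theo}\label{sharp}
For every $N\ge2$ there are two primitive-equivalent simplicial $F_N$-trees, with arc stabilizers of rank at most two, that are not special pulls of a common tree. If $N\ge 3$, one of them can be chosen very small.
\end{theo}

The additional folds in this example come from primitive-blocking words, for which see \cite{Min13,KOOS25}. We do not give a list of all blocked turns in an arbitrary tree. We also note that the results are specific to trees: Cantrell, Mart\'inez-Granado and Reyes \cite{CMR26} construct actions on hyperbolic spaces whose loxodromic elements are exactly the nonsimple ones.

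As an application, we extend the rigidity of primitive elements from \cite{CFKM12} to a larger class of trees, now compared with all actions.

\begin{cor}\label{rigid}
Let $T$ be a simplicial $F_N$-tree in which every vertex stabilizer lies in a free factor of rank at most $N-2$. Then every $F_N$-tree primitive-equivalent to $T$ is equivariantly isometric to $T$.
\end{cor}

To prove Theorem \ref{main}, we show that the primitive spectrum canonically identifies the axes of a primitive element in all trees of a class. We then lift the action to a tree of paths in the product of these trees. This argument is independent of \cite{Hor16a}. Theorems \ref{explicit} and \ref{local} use two consequences of Horbez's theorem, stated in Lemma \ref{from-Horbez}.

Section \ref{sec-background} collects background. Section \ref{sec-special} introduces special pulls and shows that they preserve simple lengths. We compare primitive axes in Section \ref{sec-axes}, and prove Theorem \ref{main} in Section \ref{sec-tree}. Section \ref{sec-edge} studies the splittings dual to discrete orbits. The remaining results are proved in Section \ref{sec-end}.

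\section{Background}\label{sec-background}

\subsection{Free factors}

Free factors are malnormal. By Kurosh's theorem, if $A$ is a free factor and $G$ is any subgroup, then $G$ has a free product decomposition whose factors include the groups $G\cap gAg^{-1}$, for suitable representatives $g$ of $G\backslash F_N/A$. Hence every subgroup lies in a smallest free factor, its \emph{support}. This is also the support of some finitely generated subgroup of it. If $F_N=A\ast\langle t\rangle=A\ast\langle t'\rangle$, then $t\in At'^{\pm1}A$.

Two distinct elements are \emph{partners} if they belong to a common basis. Any two bases containing $a$ are joined by a sequence of Nielsen moves that keep $a$, each of which inverts an element $b$ or replaces it by $bc^{\pm1}$ (see \cite{Wad14}).

\subsection{Axes and morphisms}

We write $C_T(g)$ for the axis or the fixed set of $g$, and $G_x$ for the stabilizer of $x$. Arcs are nondegenerate, and their stabilizers are pointwise stabilizers. The following facts can be found in \cite{CM87,Pau89,Chi01}.
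\begin{itemize}
\item[(T1)] We have $d(x,gx)=\|g\|+2d(x,C(g))$.
\item[(T2)] If $C(g)\cap C(h)=\emptyset$, then $\|gh\|=\|g\|+\|h\|+2d(C(g),C(h))$, and $C(gh)$ contains the bridge between $C(g)$ and $C(h)$. Otherwise $\|gh\|\le\|g\|+\|h\|$.
\item[(T3)] Suppose that $0<\|g\|\le\|h\|$, and that the axes meet in a set of length $m\in[0,\infty]$, along which $g$ and $h$ translate in the same direction. Then $\|hg\|=\|g\|+\|h\|$. The length $\|hg^{-1}\|$ equals $\|g\|+\|h\|-2m$ if $m<\|g\|$, is at most $\|h\|-\|g\|$ if $m=\|g\|$, and equals $\|h\|-\|g\|$ if $m>\|g\|$.
\item[(T4)] (Serre) If the elements of a finite generating set and their pairwise products are elliptic, then the group fixes a point.
\item[(T5)] A finitely generated subgroup $A$ with no fixed point has a minimal subtree $T_A$, the union of its axes. If $A$ fixes no end, then every segment of $T_A$ lies in one of these axes. If $A$ fixes an end, then its length function is $|\phi|$ for a homomorphism $\phi:A\to\mathbb R$.
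\end{itemize}
An $F_N$-tree has countably many branch points. It contains a finite subtree such that every segment is covered by finitely many of its translates.

\begin{lemma}\label{end-arcs}
If an $F_N$-tree has a fixed end, then every arc contains a subarc with nonsimple stabilizer.
\end{lemma}

\begin{proof}
Being normal, $[F_N,F_N]$ has support $F_N$. Take a finitely generated subgroup of it with the same support. This subgroup fixes a ray going to the fixed end. Every arc has a subarc lying on an axis, and a translate of that subarc lies in the ray.
\end{proof}

A \emph{direction} at $x$ is a component of $T\smallsetminus\{x\}$. It \emph{separates} two points if it contains exactly one of them. A \emph{turn} is a pair of distinct directions at the same point, and a segment or a line \emph{crosses} the turn if it meets both directions.

A \emph{morphism} $f:Y\to T$ is an equivariant map such that every segment is a finite union of subsegments on which $f$ is isometric. It \emph{folds} a turn if it identifies initial segments of the two directions. If $g$ is hyperbolic in $Y$, then $\|g\|_T\le\|g\|_Y$, with equality exactly when $f$ folds no turn crossed by $C_Y(g)$. Thus $f$ preserves the lengths of all simple elements if and only if it only folds blocked turns.

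\subsection{The very small case}

\begin{theo}[Horbez {\cite[Theorem 0.1]{Hor16a}}]\label{Horbez}
Two very small $F_N$-trees are primitive-equivalent if and only if they have the same lengths on simple elements. This holds if and only if they are equal, or are both obtained from one very small tree as follows. Take a nonseparating edge with trivial stabilizer. At each end, equivariantly identify a possibly degenerate subsegment with its translate by an element that fixes this end, is not a proper power, and lies in no free factor of rank $N-2$. The two subsegments share at most one point.
\end{theo}

\begin{lemma}\label{from-Horbez}
\begin{itemize}
\item[(a)] Two primitive-equivalent $F_N$-trees with trivial arc stabilizers have the same length function.
\item[(b)] Let $e$ be an edge at the vertex fixed by $A$ in the Bass--Serre tree of $F_N=A\ast$. If $a\in A$ lies in no proper free factor of $A$, then no simple axis contains $e\cup ae$.
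\end{itemize}
\end{lemma}

\begin{proof}
A nondegenerate identification in Theorem \ref{Horbez} creates a nontrivial arc stabilizer, which gives (a). For (b), identify half of $e$ with its translate by the maximal root of $a$. By Theorem \ref{Horbez}, no simple element gets shorter.
\end{proof}

\section{Simple elements and special pulls}\label{sec-special}

\subsection{From primitive elements to simple elements}

The first proof follows \cite[Proposition 2.1]{Hor16a}, with one more case to consider.

\begin{prop}\label{simple}
The primitive spectrum determines the lengths of all simple elements.
\end{prop}

\begin{proof}
Let $A$ be a free factor of rank $N-1$. For $w\in A$, put $\lambda(w)=\sup_t\limsup_k\frac1k\|tw^k\|$, where $t$ ranges over the elements with $F_N=A\ast\langle t\rangle$. This number depends only on the primitive spectrum, and is at most $\|w\|$. Suppose that $w$ is hyperbolic with ends $w^\pm$, and that $tw^+\ne w^-$. Then $[p,tw^kp]$ and $[p,w^{-k}t^{-1}p]$ have bounded overlap, so $\|tw^k\|=k\|w\|+O(1)$.

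Hence $\lambda=\|\cdot\|$ on $A$, unless every $t$ sends $w^+$ to $w^-$ for some hyperbolic $w\in A$. In this exceptional case, comparing $t$, $t^{-1}$, $at$ and $ta$ for $a\in A$ shows that the tree is a line, on which $A$ acts by translations and $t$ by a reflection. Then $\lambda=0$, although $A$ contains a hyperbolic primitive element. So the primitive spectrum decides whether the exceptional case occurs. When it does, the lengths on $A$ have the form $|\phi|$, and are determined by those of the elements of a basis and their pairwise products.
\end{proof}

\begin{lemma}\label{factor}
Let $Y$ be an $F_N$-tree with no fixed end, and let $A$ be a proper free factor with no fixed point. Then no segment of $Y_A$ crosses a blocked turn.
\end{lemma}

\begin{proof}
By (T5), we may assume that $A$ fixes an end $\xi$. Let $\{d,d'\}$ be a turn of $Y_A$ at $y$. If $d$ or $d'$ points to $\xi$, then an axis of $A$ crosses the turn. Otherwise, choose $g,h\in A$ with repelling end $\xi$, and with attracting ends in $d$ and $d'$ respectively. Some primitive element $t$ of a complementary free factor moves $\xi$. For large $n$, the primitive element $x=g^nth^{-n}$ satisfies $xy\in d$ and $x^{-1}y\in d'$. Its axis crosses the turn.
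\end{proof}

\subsection{Special pulls}

\begin{de}\label{def-special}
A direction $d$ in an $F_N$-tree is \emph{dual} to a decomposition $F_N=A\ast\langle t\rangle$ if $G_d\le A$ and there is a point $p\notin d$ such that
\begin{itemize}
\item $d$ separates $p$ from $tp$, and no other translate of $d$ does;
\item no translate of $d$ separates $p$ from a point of $Ap$.
\end{itemize}
A turn is \emph{special} if it has the form $\{d,ad\}$, where $d$ is dual to some $A\ast\langle t\rangle$, $a\in A$, and $G_daG_d$ meets no proper free factor of $A$. A morphism $Y\to T$ that only folds special turns is a \emph{special pull}, and we then also call $T$ a special pull of $Y$.
\end{de}

\begin{prop}\label{special-blocked}
Special turns are blocked.
\end{prop}

\begin{proof}
Let $S$ be the Bass--Serre tree of $F_N=A\ast$, let $v$ be the vertex fixed by $A$, and let $e=[v,tv]$. The set of vertices $D=\{gv: gp\in d\}$ is well defined, and $v\notin D$. The edges with exactly one endpoint in $D$ are the edges $he$ with $h\in G_d$. So $D$ consists of the vertices lying beyond these edges, as seen from $v$.

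Suppose that the axis of $g$ crosses $\{d,ad\}$, with $g$ translating towards $d$. For every vertex $x$ of $S$ and all large $n$, we have $g^nx\in D$ and $g^{-n}x\in aD$. These two sets are disjoint. Hence $g$ is hyperbolic in $S$, and its axis contains $he\cup ah'e$ for some $h,h'\in G_d$. Lemma \ref{from-Horbez}(b), applied to $h^{-1}ah'$, shows that $g$ is not simple.
\end{proof}

\begin{ex}
For $H\le A$, let $S_H$ be obtained from $S$ by identifying $e$ with its $H$-translates. Let $H_0$ be generated by the elements of $H$ that lie in proper free factors of $A$. Then $S_{H_0}\to S_H$ is a special pull, since it only folds translates of the turns $\{e,ae\}$ with $a\in H\smallsetminus H_0$.
\end{ex}

\section{Comparing primitive axes}\label{sec-axes}

Let $T$ have primitive spectrum $\ell$. We call $\ell$ \emph{abelian} if it is the restriction of $|\phi|$ for a homomorphism $\phi:F_N\to\mathbb R$. By (T5), this is the case when $T$ has a fixed end.

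Let $a$ be a hyperbolic primitive element. Parametrize its axis by $\gamma:\mathbb R\to T$, so that $a\gamma(s)=\gamma(s+\ell(a))$. By (T1), for every $g\in F_N$ there are $\beta_\pm(g)\in[-\infty,\infty)$ such that
\begin{equation}\label{disp}
d(\gamma(s),g\gamma(s))=\max\{\|g\|,\ \beta_+(g)+2s,\ \beta_-(g)-2s\}.
\end{equation}
Here $\beta_\pm(g)=-\infty$ exactly when $g$ fixes the end $\gamma(\pm\infty)$. Replacing $\gamma(s)$ by $\gamma(s+r)$ adds $\pm2r$ to $\beta_\pm$. We have $\beta_\pm(g^{-1})=\beta_\pm(g)$. If $c$ acts on the axis as the translation by $\tau$, then
\begin{equation}\label{shift}
\beta_\pm(gc)=\beta_\pm(g)\pm\tau .
\end{equation}

\subsection{Rank at least three}

\begin{lemma}\label{sums}
Let $N\ge3$, let $\mathcal B$ be a basis containing $a$, and let $b,c\in\mathcal B\smallsetminus\{a\}$, possibly with $b=c$. Then $\beta_-(b)+\beta_+(c)$ depends only on $\ell$.
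\end{lemma}

\begin{proof}
The elements $a^nba^{-n}c$ are simple. By Proposition \ref{simple}, it is enough to check that
\[
\beta_-(b)+\beta_+(c)=\lim_{n\to+\infty}\big(\|a^nba^{-n}c\|-2n\ell(a)\big).
\]
If both terms on the left are finite, then $a^nC(b)$ and $C(c)$ have disjoint projections to the axis for large $n$, and the formula follows from (T2). If $\beta_-(b)=-\infty$, then $a^nba^{-n}c$ moves $\gamma(0)$ a bounded distance. If $\beta_+(c)=-\infty$, it moves $\gamma(n\ell(a))$ a bounded distance. In both cases the limit is $-\infty$.
\end{proof}

\begin{cor}\label{fixed-end}
Let $N\ge3$. If $\ell$ is abelian, then all trees with primitive spectrum $\ell$ have a fixed end, and they all have the same length function.
\end{cor}

\begin{proof}
One such tree is a line with an action by translations, where all the sums in Lemma \ref{sums} are $-\infty$. So in any other, $\beta_-$ or $\beta_+$ is identically $-\infty$ on $\mathcal B$, and an end is fixed. Finally, a homomorphism $\phi$ is determined up to sign by $|\phi|$ on primitive elements.
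\end{proof}

\subsection{Rank two}

Here we use the division process of Culler and Vogtmann \cite{CV91}. Recall that a primitive element of $F(a,b)$ is conjugate to a word in which each letter occurs with only one sign \cite{CMZ81}.

\begin{lemma}\label{rank-two}
Let $N=2$, and let $\{a,b\}$ be a basis with $a$ hyperbolic.
\begin{itemize}
\item[(a)] If $\ell$ is not abelian, then $\beta_-(b)+\beta_+(b)$ depends only on $\ell$.
\item[(b)] If $\ell$ is abelian, then some tree $\widehat T$ with primitive spectrum $\ell$ has a morphism to every such tree. Either $\widehat T$ is a free splitting, or $\ell$ never vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\kappa=\ell(a)+\frac12(\beta_-(b)+\beta_+(b))$. If $C(a)\cap C(b)=\emptyset$, then $\kappa=\ell(ab)$. Otherwise $\kappa=\ell(a)+\ell(b)-m$, where $m$ is the length of the intersection. So $\kappa$ is unchanged by inverting $b$, and by exchanging $a$ and $b$ when both are hyperbolic. By \eqref{shift}, it is unchanged by replacing $b$ with $ba^{-1}$. We run the following procedure, whose course depends only on $\ell$.
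\begin{enumerate}
\item If $\ell(ab)>\ell(a)+\ell(b)$, stop. Here $\kappa=\ell(ab)$.
\item Otherwise, if $\ell(b)=0$, stop. If $m>0$, then a word in $a$ and $b^{\pm1}$ with $k$ letters $a$ has length $k\ell(a)$, so $\ell$ is abelian. For nonabelian $\ell$ we therefore have $m=0$.
\item Otherwise, arrange that $\ell(a)\le\ell(b)$ and $\ell(ba^{-1})\le\ell(ba)$. If $\ell(ba^{-1})\ne\ell(b)-\ell(a)$, stop. By (T3), $m$ is then the minimum of $\ell(a)$ and $\frac12(\ell(a)+\ell(b)-\ell(ba^{-1}))$.
\item Otherwise, replace $b$ by $ba^{-1}$ and start again.
\end{enumerate}

Suppose that the procedure never stops. The two lengths follow the subtractive Euclidean algorithm, so they tend to $0$, and $\kappa\le0$. Thus $m\ge\ell(a)+\ell(b)$ at every stage. No inversion is needed after the first stage. So a single homomorphism $\phi$ satisfies $\phi(a)=\ell(a)$ and $\phi(b)=\ell(b)$ at every stage, and it gives the length of every positive word in $a$ and $b$. The two coordinates of a given element of $\mathbb Z^2$ eventually cease to have opposite signs, since until then the sum of their absolute values decreases. Every primitive element is thus conjugate to a positive or negative word at some stage, and $\ell=|\phi|$. This proves (a).

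For (b), let $\ell=|\phi|$. If $\phi$ is not injective on $\mathbb Z^2$, choose the basis with $\phi(b)=0$. In every tree with spectrum $\ell$, the element $b$ fixes a point of $C(a)$. We take for $\widehat T$ the Bass--Serre tree of $F_2=\langle b\rangle\ast$, with edge length $\ell(a)$.

If $\phi$ is injective on $\mathbb Z^2$, choose the basis with $\phi(a),\phi(b)>0$. The procedure never stops. So every tree with spectrum $\ell$ contains a segment of length $\ell(a)+\ell(b)$, along which $a$ and $b$ translate in the same direction. The tree $\widehat T$ associated with these two partial isometries has a morphism to all of them \cite[Theorem I.1]{GL95}. In $\widehat T$ we have $\kappa\le0$, so by (T3) the procedure does not stop there either, and the primitive spectrum is $|\phi|$.
\end{proof}

\subsection{The canonical isometry between axes}

\begin{prop}\label{theta}
Let $T$ and $T'$ have the same nonabelian primitive spectrum, and let $a$ be a hyperbolic primitive element. There is an orientation-preserving isometry $\theta_a:C_T(a)\to C_{T'}(a)$ such that
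\[
d(\theta_ap,\,b\,\theta_ap)=d(p,bp)
\]
for all $p\in C_T(a)$ and all partners $b$ of $a$. It is already determined by this property for the elements $b$ of one basis containing $a$. Every morphism $f:T\to T'$ agrees with $\theta_a$ on $C_T(a)$, and is therefore isometric on each of these segments $[p,bp]$.
\end{prop}

\begin{proof}
Use primes for the data of $T'$. Let $\mathcal B$ be a basis containing $a$. As $T$ has no fixed end, $\beta_+$ and $\beta_-$ each take a finite value on $\mathcal B$. By Lemmas \ref{sums} and \ref{rank-two}, there is a unique $\delta$ such that $\beta'_\pm=\beta_\pm\pm\delta$ on $\mathcal B$. So exactly one parametrization $\gamma'$ gives $\beta'_\pm=\beta_\pm$ on $\mathcal B$.

We check that this parametrization does not change when $b\in\mathcal B\smallsetminus\{a\}$ is replaced by $bc$, with $c^{\pm1}\in\mathcal B\smallsetminus\{b\}$. This is clear if $\beta_+$ or $\beta_-$ takes a finite value on $\mathcal B\smallsetminus\{b\}$. Otherwise $\beta_+(b)$ is finite, and $c$ acts on the two axes by translations. The amount $\tau$ is the same in both trees, because $\|ca^n\|=|\tau+n\ell(a)|$ for all $n$. By \eqref{shift}, we get $\beta'_+(bc)=\beta_+(bc)>-\infty$, as required. So the parametrization does not depend on $\mathcal B$, and by \eqref{disp} we can set $\theta_a(\gamma(s))=\gamma'(s)$.

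A morphism $f$ is isometric on $C_T(a)$, since it preserves $\|a\|$. For $\gamma'=f\circ\gamma$ we have $\beta'_\pm\le\beta_\pm$, which forces $\delta=0$.
\end{proof}

\section{Construction of the common tree}\label{sec-tree}

Fix a nonabelian primitive spectrum $\ell$. Let $P$ be the product of all $F_N$-trees with spectrum $\ell$, taken up to equivariant isometry. For a primitive element $a$ with $\ell(a)>0$, let $\Delta_a\subseteq P$ be the line of points whose coordinates lie on the axes of $a$ and correspond under the maps $\theta_a$.

\subsection{A tree of paths}

Call a pair $(p,q)$ of points of $P$ \emph{diagonal} if $d_T(p_T,q_T)$ does not depend on $T$. We then write $[p,q]$ for the path whose coordinates are the unit speed geodesics. By Proposition \ref{theta}, $(p,bp)$ is diagonal whenever $p\in\Delta_a$ and $b$ is $a$ or a partner of $a$.

A finite concatenation of such paths is \emph{reduced} if it has no nondegenerate subpath of the form $\sigma\bar\sigma$. As with words in a free group, cancelling these subpaths leads to a unique reduced path. If $p,q,r$ are pairwise diagonal, then $[p,q][q,r]$ reduces to $[p,r]$, since the Gromov products are the same in all coordinates.

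Fix a basis $\mathcal B_0$ containing a hyperbolic element $a_0$, which is possible by (T4), and fix $o\in\Delta_{a_0}$. The set $\widetilde P$ of reduced paths starting at $o$ is an $\mathbb R$-tree, the distance from $\sigma$ to $\sigma'$ being the length of the reduction of $\bar\sigma\sigma'$. This is a variant of the covering $\mathbb R$-tree of Berestovskii and Plaut \cite{BP10}. We denote the endpoint map $\widetilde P\to P$ by $\tilde p\mapsto p$. Concatenations of diagonal segments lift uniquely to $\widetilde P$, once the lift of the initial point is chosen.

Let $b\in\mathcal B_0$ act on $\widetilde P$ by sending $\sigma$ to the reduction of $[o,bo]\cdot b\sigma$. Since $F_N$ is free on $\mathcal B_0$, this defines an isometric action. Each coordinate of the endpoint map is a morphism, so $\|g\|_{\widetilde P}\ge\ell(g)$ for primitive $g$. We have to prove equality.

Say that $g$ is \emph{straight} at $\tilde p$ if $(p,gp)$ is diagonal and $[\tilde p,g\tilde p]$ is a lift of $[p,gp]$. We use two properties.
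\begin{itemize}
\item[(S1)] If $g$ and $h$ are straight at $\tilde p$, then so is $g^{-1}$, and so is $gh$ provided that $(p,ghp)$ is diagonal.
\item[(S2)] If a primitive element $g$ is straight at some point, then $\|g\|_{\widetilde P}=\ell(g)$.
\end{itemize}
The first follows from the remark on pairwise diagonal triples. For the second, let $r_T$ be the projection of $p_T$ to $C_T(g)$. By (T1), we have $[p,gp]=[p,r]\cdot[r,gr]\cdot g[r,p]$. By uniqueness of lifts, $g$ moves the lift of $r$ on $[\tilde p,g\tilde p]$ a distance $\ell(g)$.

\subsection{Propagating straightness}

A hyperbolic primitive element $a$ is \emph{good} if all elements of some basis containing $a$ are straight at a common point above $\Delta_a$. Thus $a_0$ is good. Goodness is preserved by inversion and conjugation.

\begin{lemma}\label{good-axis}
If $a$ is good, then its axis in $\widetilde P$ projects onto $\Delta_a$, and $a$ and all its partners are straight at every point of this axis.
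\end{lemma}

\begin{proof}
Let $\tilde p$ be as in the definition. By (S2), $\tilde p$ is on the axis of $a$, which therefore projects onto $\Delta_a$. Applying (S1) along Nielsen moves that keep $a$ shows that all partners of $a$ are straight at $\tilde p$.

Let $b$ be a partner. Since $a^{-n}ba^n$ is also one, $b$ is straight at every $a^n\tilde p$. Letting $n\to\pm\infty$, we see that the constants $\beta_\pm(b)$ are the same in $\widetilde P$ as in each coordinate. So is $\|b\|$, by (S2). By \eqref{disp}, $b$ moves each point of the axis as far as it moves each of its coordinates. Hence it is straight there.
\end{proof}

\begin{lemma}\label{good-partner}
Every hyperbolic partner $b$ of a good element $a$ is good.
\end{lemma}

\begin{proof}
By (T2), whether the axes of $a$ and $b$ meet depends only on $\ell$. If they do not, then $ab$ is a hyperbolic partner of both, and its axis meets both axes. So we may assume that they meet. By Lemma \ref{good-axis}, it is enough to show that $\Delta_a\cap\Delta_b\ne\emptyset$.

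Fix one tree $T$, and let $I=C_T(a)\cap C_T(b)$. For any other tree $T'$, both $\theta_a$ and $\theta_b$ map $I$ onto $C_{T'}(a)\cap C_{T'}(b)$, since they preserve the displacements of $a$ and $b$. If $I$ is not a point, then comparing $\ell(ab)$ and $\ell(ab^{-1})$ tells whether $a$ and $b$ translate along it in the same direction. So $\theta_b^{-1}\theta_a$ preserves the orientation of $I$. It is thus the identity, unless $I$ is a line. In that case, we get the same conclusion from the uniqueness in Proposition \ref{theta}, applied to a basis containing $a$ and $b$. Every point of $I$ therefore gives a point of $\Delta_a\cap\Delta_b$.
\end{proof}

\begin{prop}\label{lift}
Every primitive element $g$ satisfies $\|g\|_{\widetilde P}=\ell(g)$.
\end{prop}

\begin{proof}
For a basis $\mathcal B$, consider the elements of $\mathcal B$, together with $bc$ and $bc^{-1}$ for each two-element subset $\{b,c\}\subseteq\mathcal B$. Up to conjugation and inversion, this list depends neither on the order nor on the signs of the basis elements. Let $W(\mathcal B)$ be the set of hyperbolic elements of the list. It is nonempty by (T4).

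\smallskip
\noindent\textit{Step 1: If one element of $W(\mathcal B)$ is good, then all are.}
Two elements of the list are partners, except for the pairs $\{bc,bc^{-1}\}$. For such a pair, if $b$ or $c$ is hyperbolic, we apply Lemma \ref{good-partner} twice. Otherwise $b$ and $c$ have disjoint fixed sets. In each tree $T$, let $p_T$ be the endpoint in $C_T(b)$ of the bridge between them. It lies on the axes of $bc$ and $bc^{-1}$, and it is the only point of either axis fixed by $b$. Hence $p\in\Delta_{bc}\cap\Delta_{bc^{-1}}$.

Suppose, say, that $bc$ is good. All elements of $\mathcal B$ are partners of $bc$, so they are straight at the lift of $p$ to its axis. By (S1), so is $bc^{-1}$, which is therefore good.

\smallskip
\noindent\textit{Step 2: Let $\mathcal B'$ be obtained by replacing $b$ with $bc$. If the elements of $W(\mathcal B)$ are good, then so are those of $W(\mathcal B')$.}
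The two lists share the elements of $\mathcal B\cup\{bc\}$, and the products of two elements of $\mathcal B\smallsetminus\{b\}$. If one of these is hyperbolic, Step 1 applies. Otherwise, (T4) gives $x,x'\in\mathcal B\smallsetminus\{b,c\}$ such that $bx$ and $bcx'$ are hyperbolic. Together with $\mathcal B\smallsetminus\{b,c\}$, these two elements form a basis. We conclude by Lemma \ref{good-partner} and Step 1.

\smallskip
So the elements of $W(\mathcal B)$ are good for every basis $\mathcal B$. Each element of $\mathcal B$ belongs to $W(\mathcal B)$, or is a partner of an element of $W(\mathcal B)$. The result follows from Lemma \ref{good-axis} and (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first two conditions are equivalent by Proposition \ref{simple}, and the third implies the second. Let $\ell$ be the primitive spectrum of $T$. If $\ell$ is abelian, then $N=2$ by Corollary \ref{fixed-end}, and we take the tree $\widehat T$ of Lemma \ref{rank-two}(b). Otherwise, we take for $\widehat T$ the minimal subtree of $\widetilde P$. In both cases $\widehat T$ has primitive spectrum $\ell$, and has a morphism to every tree with this spectrum. By Proposition \ref{simple}, these morphisms only fold blocked turns.
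\end{proof}

\section{Edge points}\label{sec-edge}

A point $w$ of an $F_N$-tree $Y$ is an \emph{edge point} if there are exactly two directions at $w$, both fixed by $G_w$, and if every segment meets the orbit $F_Nw$ in a finite set. It then defines a minimal simplicial tree $\Sigma(w)$ with one orbit of edges. The edges are the points of $F_Nw$, and the vertices are the components of $Y\smallsetminus F_Nw$. An element that is hyperbolic in $\Sigma(w)$ is hyperbolic in $Y$, and its axis in $Y$ contains the edges of its axis in $\Sigma(w)$.

\subsection{Finding edge points}

\begin{lemma}\label{wandering}
Let $I$ be an arc in an $F_N$-tree. Assume that whenever $gI\cap I$ is an arc, $g$ fixes it pointwise. Then almost every $w\in I$ is an edge point, and every element of $G_w$ fixes a subarc of $I$.
\end{lemma}

\begin{proof}
Discard the branch points and the endpoints of the intersections $gI\cap I$. This is a countable set. If $w$ is a remaining point and $w\in gI$, then $g$ fixes a neighborhood of $w$ in $I$. This proves the statements about $G_w$, and shows that the remaining points lie in distinct orbits. For a finite subtree $K$, cutting $K\cap F_NI$ into countably many measurable pieces, each contained in a translate of $I$, now gives
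\[
\int_I\#(K\cap F_Nw)\,dw\le\operatorname{length}(K).
\]
So $K\cap F_Nw$ is finite for almost every $w$. Choose $K$ so that every segment is covered by finitely many of its translates.
\end{proof}

\begin{rk}\label{small}
Cyclic arc stabilizers are simple in a small tree. Indeed, let $I$ be an arc whose stabilizer is nontrivial and contained in the maximal cyclic group $\langle c\rangle$. If $gI\cap I$ is an arc, then $g\in\langle c\rangle$. Lemma \ref{wandering} applies to any subarc on which the distance to a given fixed point of $c$ is injective. It yields a one-edge splitting over a nontrivial subgroup of $\langle c\rangle$. The edge group of such a splitting is simple, by the theorems of Shenitzer \cite{She55} and Swarup \cite{Swa86}.
\end{rk}

Let $w$ be an edge point, viewed as an edge $[v,v']$ of $\Sigma(w)$. Let $B$ be a subgroup that contains $G_w$ and fixes $v$. We say that $w$ is
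\begin{itemize}
\item of \emph{type I for $B$} if $B\ne G_w$ and $F_N=B\ast B'$, where $B'\ne1$ fixes $v'$;
\item of \emph{type II for $B$} if $F_N=B\ast\langle t\rangle$, where $v'=tv$. In this case we put $B'=tBt^{-1}$.
\end{itemize}
If $G_w$ is trivial, then $w$ is of type I or II for $G_v$, whichever endpoint is called $v$. The next lemma is an unfolding statement in the spirit of \cite{She55,Swa86}.

\begin{lemma}\label{unfold}
Let $w$ be an edge point with $1\ne G_w\le A$, where $A$ is a free factor that is elliptic in $\Sigma(w)$. Then $w$ is of type I or II for some $B\supseteq A$.
\end{lemma}

\begin{proof}
Let $v$ be a vertex fixed by $A$, and put $H=G_w$. An edge $gw$ between $v$ and $w$ is fixed by $H$, so $g\in A$ by malnormality. It would then be as far from $v$ as $w$ is. Hence $w=[v,v']$ for some $v'$, and $G_{v'}\cap A=H$. By Kurosh's theorem, $G_{v'}=H\ast B'$ for some $B'$.

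If the splitting is an amalgam, then $F_N=G_v\ast_H(H\ast B')=G_v\ast B'$. By minimality, $w$ is of type I for $G_v$.

Otherwise $v'=tv$ for some $t$, and $tAt^{-1}\le G_{v'}$. The double cosets $G_{v'}A$ and $G_{v'}tA$ are distinct, as one sees from the exponent sum of $t$. After multiplying $t$ on the left by an element of $G_{v'}$, Kurosh's theorem allows us to choose $B'$ containing $tAt^{-1}$. Now $F_N$ is the HNN extension of $H\ast B'$ in which $t$ conjugates $H$ into $B'$. Eliminating $H$ gives $F_N=B'\ast\langle t\rangle$. So $w$ is of type II for $B=t^{-1}B't$.
\end{proof}

\subsection{Blocked turns next to an edge point}

Let $w$ be of type I or II for $B$. Since $B'\cap G_w=1$, we read the following in $\Sigma(w)$.
\begin{itemize}
\item[(E1)] For $b\in B\smallsetminus G_w$ and $b'\in B'\smallsetminus\{1\}$, the axis of $bb'$ contains $[w,bw]$.
\item[(E2)] In type II, for $b\in B$, the primitive element $tb$ has translation length one in $\Sigma(w)$. The segment $[b^{-1}t^{-1}w,w]$ is a fundamental domain of its axis in $Y$.
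\end{itemize}
Put $U_w=Bw$ in type I, and $U_w=Bt^{-1}w$ in type II. In type I, the element $bb'$ is primitive when $b'$ is primitive in $B'$. Hence, in both types:
\begin{itemize}
\item[(E3)] For every $u\in U_w$, the segment $[u,w]$ lies on a primitive axis.
\end{itemize}

\begin{lemma}\label{U-turn}
Let $w$ be of type I or II for $B$, and let $a\in B$. Assume that $[w,aw]$ crosses a blocked turn $\{d,d'\}$, with $w\in d$. Then $w$ is of type II, $a$ has support $B$, $d'=ad$, and $d$ contains no point of $U_w$.

Assume in addition that every $g$ such that $gd$ separates $w$ from a point of $U_w$ belongs to $B$. Then the turn is special.
\end{lemma}

\begin{proof}
By (E3), $w$ is of type II. Suppose that $B=B_1\ast B_2$ with $a\in B_1$ and $B_2\ne1$. For $b\in B_2\smallsetminus\{1\}$, the element $a\cdot tbt^{-1}$ lies in the proper free factor $B_1\ast tB_2t^{-1}$. By (E1) its axis crosses the turn, a contradiction. So $a$ has support $B$.

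Let $u\in U_w$. Neither $[u,w]$ nor $[u,aw]=a[a^{-1}u,w]$ crosses the turn, by (E3). So $u\notin d\cup d'$, and the closed convex hull $U$ of $U_w$ misses $d\cup d'$. The base point $y$ of the turn thus lies on the bridges from $U$ to $w$ and to $aw$. As $a$ preserves $U$, it maps the first bridge to the second. Hence $ay=y$ and $ad=d'$.

Now make the additional assumption. It gives $G_d\le B$. If $gd$ separates $w$ from a point of $U_w$, then $g$ preserves $U$, so $gd$ misses $U$ and contains $w$. Then $gy$ lies on the bridge from $U$ to $w$, at the same distance from $U$ as $y$, and $gd=d$. It follows that $d$ is dual to $B\ast\langle t\rangle$, with $p=t^{-1}w$. Finally, if $a'=hah'$ with $h,h'\in G_d$, then $[w,a'w]$ crosses the blocked turn $h\{d,ad\}$. By the first part, $a'$ has support $B$.
\end{proof}

The following statement is a counterpart of \cite[Proposition 7.2]{Hor16a} for arbitrary trees.

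\begin{prop}\label{free-edge}
If an $F_N$-tree has an edge point with trivial stabilizer, then all its blocked turns are special.
\end{prop}

\begin{proof}
Let $\{d,d'\}$ be a blocked turn at $y$. By (E1) and (E2), the turn at the edge point is crossed by a primitive axis. So $y$ is not in the orbit of this point, and lies in a vertex $v$ of the dual tree. By minimality, there are edges $w\in d$ and $w'\in d'$ adjacent to $v$. The point $w$ is of type I or II for $B=G_v$.

The edges at $v$ are the points of $Bw\cup U_w$. By (E3) we have $w'\notin U_w$, so $w'=aw$ with $a\in B$. If $gd$ separates $w$ from a point $u\in U_w$, then $gy\in[u,w]$. Hence $gy$ lies in $v$, and $g\in B$. Lemma \ref{U-turn} applies.
\end{proof}

\section{End of the proofs of the main theorems}\label{sec-end}

\subsection{Folds onto arcs with simple stabilizers}

\begin{proof}[Proof of Theorem \ref{local}]
Write $Y=\widehat T$. Let $\{d,d'\}$ be the folded turn. Let $\gamma_1,\gamma_2:[0,\epsilon]\to Y$ be geodesics going from its base point into $d$ and $d'$, such that $\gamma=f\circ\gamma_1=f\circ\gamma_2$ parametrizes the given arc. By Proposition \ref{free-edge}, we may assume that every edge point of $Y$ has nontrivial stabilizer.

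Call an interval $J\subset(0,\epsilon)$ \emph{stable with support $A$} if the stabilizers of all subarcs of $\gamma(J)$ have support $A$. Maximizing the rank of the support shows that stable intervals exist. Let $J$ be one. By hypothesis $A$ is a proper free factor. If $g\gamma(J)\cap\gamma(J)$ is an arc, then its stabilizer has support both $A$ and $gAg^{-1}$, so $g\in A$.

\smallskip
\noindent\textit{Step 1: The group $A$ is nontrivial.}
Suppose that $A=1$, and let $E=F_N\gamma(J)$. Define a pseudo-distance on $T$ by taking the length of $[p,q]\cap E$, and one on $Y$ by taking the length of $[p,q]\cap f^{-1}(E)$. The metric quotients $\overline T$ and $\overline Y$ are $F_N$-trees, and $f$ induces a $1$-Lipschitz map $\overline Y\to\overline T$. They are primitive-equivalent, since $f$ is isometric on primitive axes.

An element that fixes two points of either quotient fixes the bridge between their preimages. This bridge has positive pseudo-length, so the element fixes a subarc of a translate of $\gamma(J)$ in $T$, and is trivial. By Lemma \ref{from-Horbez}(a), the two quotients have the same length function.

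However, the images of $\gamma_1(\epsilon)$ and $\gamma_2(\epsilon)$ are distinct in $\overline Y$, and are identified in $\overline T$. By Lemma \ref{end-arcs} and (T5), they lie on a common axis of $\overline Y$. The corresponding element is shorter in $\overline T$, a contradiction.

It follows that the primitive spectrum is not abelian. Indeed, in the abelian case of Theorem \ref{main} we have $N=2$, and either $Y$ is a free splitting or no nontrivial simple element is elliptic. So $Y$ has no fixed end, and Proposition \ref{theta} applies to $f$.

\smallskip
\noindent\textit{Step 2: Arcs leaving the subtree of $A$.}
If $A$ is elliptic in $Y$, let $Y_A$ be one of its fixed points. Otherwise, let $Y_A$ be its minimal subtree. Put $T_A=f(Y_A)$. In the second case this is the minimal subtree of $A$ in $T$, by Proposition \ref{simple}.

Let $(X,c)$ be one of $(Y,\gamma_1)$, $(Y,\gamma_2)$ and $(T,\gamma)$. After shrinking $J$, each arc $c(J)$ either lies in $X_A$, or \emph{escapes}, meaning that the distance to $X_A$ is positive and injective on it. We claim that if $c(J)$ escapes, then for almost every $s\in J$ the point $c(s)$ is an edge point of type I or II for some $B\supseteq A$, with stabilizer contained in $A$.

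If $gc(J)\cap c(J)$ is an arc, then $g\in A$. So $g$ preserves the distance to $X_A$, and fixes this arc pointwise. By Lemma \ref{wandering}, almost every $c(s)$ is an edge point with stabilizer in $A$. This stabilizer is nontrivial, by our assumption if $X=Y$, and by Step 1 if $X=T$. In view of Lemma \ref{unfold}, it remains to show that $A$ is elliptic in $\Sigma(c(s))$.

If it is not, then the edges of its minimal subtree are points $gc(s)\in X_A$. For these we have $g\notin A$, so their stabilizers in $A$ are trivial. We get a nontrivial free splitting of $A$. Take a finitely generated subgroup of the stabilizer of $\gamma(J)$ with support $A$. Its elements are simple and elliptic in $T$, so they are elliptic in $X$, and hence in this splitting. By (T4), the subgroup lies in a proper free factor of $A$, a contradiction.

\smallskip
\noindent\textit{Step 3: The arc $\gamma(J)$ escapes.}
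This is clear if $A$ is elliptic. Otherwise, by Lemma \ref{factor}, the arcs $\gamma_1(J)$ and $\gamma_2(J)$ do not both lie in $Y_A$. So one of them escapes, and contains a point $w$ as in Step 2. The convex hull of $U_w$ is $A$-invariant, so it contains $Y_A$. Every point $q\in Y_A$ thus lies on a segment $[u,w]$ with $u\in U_w$. By (E3), $f(q)\ne f(w)$. Hence $\gamma(J)\not\subseteq T_A$.

Consequently $\gamma_1(J)$ and $\gamma_2(J)$ both escape. Choose $s\in J$ so that Step 2 applies to both $z=\gamma(s)$ and $w=\gamma_1(s)$.

\smallskip
\noindent\textit{Step 4: The point $w$ is of type II for $A$, and $\gamma_2(s)=aw$ for some $a$ with support $A$.}
We first show that $f^{-1}(F_Nz)$ is a single orbit. Let $v,v',B,B'$, and $t$ in type II, be the data attached to $z$ in $T$. Choose bases of $B$ and $B'$. In type II, put $g=t$. In type I, put $g=bb'$, where $b$ and $b'$ belong to these bases and $b\notin G_z$. The element $g$ is primitive, and its axis in $T$ passes through $z$. Choose $p,p'\in C_Y(g)$ whose images lie in the components $v$ and $v'$, taking $p'=tp$ in type II.

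Each element $x$ of the basis of $B$ is a partner of $g$. By Proposition \ref{theta}, $f$ is isometric on $[p,xp]$, so it maps this segment into $v$. In type I, it similarly maps $[p',xp']$ into $v'$ for each $x$ in the basis of $B'$. The translates of these segments and of $[p,p']$ form a connected invariant set, so they cover $Y$. Among these segments, only $[p,p']$ meets $f^{-1}(F_Nz)$, and it does so exactly once. So $f^{-1}(F_Nz)$ is a single orbit.

It follows that $\gamma_2(s)=aw$ for some $a\in G_z\le A$. The point $w$ is of type I or II for a free factor containing $A$, and $[w,aw]$ crosses $\{d,d'\}$. By Lemma \ref{U-turn}, the type is II and this free factor is the support of $a$. It therefore equals $A$.

\smallskip
\noindent\textit{Step 5: Conclusion.}
Let $t$ now denote the stable letter attached to $w$. By Lemma \ref{U-turn}, $a$ maps $\gamma_1([0,s])$ to $\gamma_2([0,s])$, so it fixes $\gamma([0,s])$. The support $A$ of $a$ has rank $N-1$, and the subarcs of $\gamma$ have simple stabilizers. So every interval in $(0,s)$ is stable with support $A$. Applying the previous steps to these intervals gives $s_n\to0$, with $0<s_n<s$, such that $w_n=\gamma_1(s_n)$ is an edge point of type II for $A$. Let $t_n$ be its stable letter.

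Let $u=b^{-1}t^{-1}w\in U_w$, with $b\in A$. As $tb\in At_n^{\pm1}A$, this element has translation length one in $\Sigma(w_n)$, by (E2). The segment $[u,w]$ is a fundamental domain of its axis, and has $w_n$ in its interior because $u\notin d$. So it contains no other translate of $w_n$. If $gd$ separates $u$ from $w$, then $[u,w]$ contains $gw_n$ for large $n$. Hence $g\in G_{w_n}\le A$. By Lemma \ref{U-turn}, the turn $\{d,d'\}$ is special.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Special pulls preserve the primitive spectrum, by Proposition \ref{special-blocked}. Conversely, let $T$ and $T'$ be primitive-equivalent. Under either hypothesis, Lemma \ref{end-arcs} shows that $T$ has no fixed end. So Theorem \ref{main} gives morphisms $\widehat T\to T$ and $\widehat T\to T'$ that only fold blocked turns.

Under the first hypothesis, they are special pulls by Theorem \ref{local}. Under the second, a subarc of the given arc lifts isometrically to $\widehat T$, and the lift is disjoint from its nontrivial translates. By Lemma \ref{wandering}, $\widehat T$ has an edge point with trivial stabilizer, and Proposition \ref{free-edge} applies.
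\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
A special turn $\{d,ad\}$ provides an elliptic element $a$ whose support has rank $N-1$. By Proposition \ref{simple}, no tree primitive-equivalent to $T$ has such an element. Lemma \ref{end-arcs} and Theorem \ref{local} then give $T=\widehat T$. So there is a morphism $f:T\to T'$ for every tree $T'$ primitive-equivalent to $T$.

Suppose that $f$ folds a turn. Equivariantly identifying short initial segments of its two directions gives a simplicial tree $T_1$ through which $f$ factors. The morphism $T\to T_1$ only folds blocked turns. By (T4), every edge of $T$ lies on a primitive axis, so $T_1$ is minimal. Its arc stabilizers are contained in vertex stabilizers of $T$, so they are simple. By Theorem \ref{local} the turn is special, a contradiction. Thus $f$ is an isometry.
\end{proof}

\subsection{A fold that is not special}

We use Whitehead's lemma, in the form given by Stallings \cite{Sta99}: the Whitehead graph of a cyclically reduced simple word is disconnected or has a cut vertex.

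\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\{x_1,\dots,x_{N-1},b\}$ be a basis, and put
\[
A=\langle x_1,\dots,x_{N-1}\rangle,\qquad h=x_1^2\cdots x_{N-1}^2,\qquad V=\langle h,b\rangle,\qquad K=\langle h,\,bhb^2\rangle .
\]
Let $Y$ be the Bass--Serre tree of $F_N=A\ast_{\langle h\rangle}V$, with edges of length one. It is very small when $N\ge3$. Let $e$ be the edge joining the vertices fixed by $A$ and $V$. Let $T$ be obtained by identifying the half of $e$ adjacent to $V$ with its $K$-translates. This is the Bass--Serre tree of $A\ast_{\langle h\rangle}K\ast_KV$, and its arc stabilizers have rank at most two. The element $x_1bhb^2$ has length $2$ in $Y$ and length $1$ in $T$.

The morphism $Y\to T$ folds the translates of the turns $\{e,ke\}$ with $k\in K\smallsetminus\langle h\rangle$. Suppose that the axis of $g$ crosses one of them. Then a conjugate of $g$ has a cyclically reduced normal form in the amalgam with a syllable in $\langle h\rangle k\langle h\rangle$. Moving powers of $h$ into the $A$-syllables, we arrange that each $V$-syllable begins and ends with $b^{\pm1}$. This gives a cyclically reduced word in the basis that contains $(bhb^2)^{\pm1}$. Its Whitehead graph contains that of the cyclic word $x_1^2\cdots x_{N-1}^2b^2$, which is a cycle through all $2N$ vertices. So $g$ is not simple. Hence $Y$ and $T$ are primitive-equivalent.

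It remains to show that no tree $Z$ primitive-equivalent to $Y$ has a special turn, since a special pull of $Z$ is then an isometry. Suppose that a direction $d$ in $Z$ is dual to $A'\ast\langle t\rangle$, with associated point $p$. Only finitely many translates of $d$ separate $p$ from $gp$. Counting them with signs defines a homomorphism $\chi:F_N\to\mathbb Z$ with $\chi(t)=1$.

By minimality, every point $q$ of $Z$ lies on a segment $[p,g'p]$, so only finitely many translates of $d$ separate $p$ from $q$. If $g$ fixes $q$, it follows that $\chi(g^n)$ is bounded, and $\chi(g)=0$. But $x_1,\dots,x_{N-1},b$ are elliptic in $Y$, and hence in $Z$. So $\chi=0$, a contradiction.
\end{proof}

\end{document}
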